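\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Moments of the hybrid Euler-Hadamard product]{A short proof of the moment formulas for the hybrid Euler-Hadamard product in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bui and Florea on the first three moments of the partial Hadamard product for quadratic Dirichlet $L$-functions over $\mathbb{F}_q[x]$. After multiplication by a Vandermonde determinant, only the diagonal terms of the twisted moments contribute. One argument then gives all three moments, for every odd $q$, with the original range and error terms.
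\end{abstract}
\maketitle

\section{Introduction}

A basic problem about a family of $L$-functions is to find the moments of its central values. Let $\cH_{2g+1}$ be the set of square-free monic polynomials of degree $2g+1$ in $\mathbb{F}_q[x]$, and write $\langle\,\cdot\,\rangle$ for the average over $D\in\cH_{2g+1}$. For quadratic characters the problem is to evaluate
\[
\big\langle L(\tfrac12,\chi_D)^k\big\rangle
\]
when $q$ is fixed and $g\to\infty$.

Andrade and Keating treated $k=1$ in \cite{AK} and conjectured the answer for all $k$ in \cite{AK2}. The cases $k=2,3,4$ are due to Florea \cite{F23,F4}, and Diaconu \cite{D} found a secondary term for $k=3$ by means of multiple Dirichlet series. When $q$ is large in terms of $k$, the conjecture follows from the homological results of \cite{BDPW,MPPR}.

Following Gonek, Hughes and Keating \cite{GHK}, Bui and Florea \cite{BF} factored $L(s,\chi_D)$ into a partial Euler product and a partial Hadamard product. Their main theorem says that the first three moments of the second factor are those predicted by random matrix theory. Their proof computes twisted moments by Poisson summation, as in the work of Soundararajan \cite{S} and Florea. The square values of the dual variable contribute to the main term, and most of the effort goes into evaluating this contribution, separately for $k=1,2,3$. The later treatment of twisted, shifted moments by Bui, Florea and Keating \cite{BFK} also evaluates it.

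Here we show that this evaluation can be omitted. We give each of the $k$ factors its own variable $z_i$. A square value of the dual variable then produces the polar factor $\prod_i(1-\sqrt q\,z_i)^{-1}$. Multiplication by $\prod_{i<j}(z_i-z_j)$ turns this into a sum of terms with only one pole each, and after that the sum over the squares can be bounded trivially. The central value is recovered from the functional equation. No Gauss sums are used, and the partial Euler product is never truncated.

The idea of multiplying by a Weyl denominator and comparing coefficients with those of the diagonal comes from Sawin \cite{Sa}, who used it for a unitary family and indicated the symplectic multiplier. The underlying character identity can be found in \cite{BG}, and it is applied to the present family in \cite{DP,BDPW}. Our treatment of the non-square dual terms follows \cite[Section 6.3]{BF}. The step which we have not found in the literature is the use of the Vandermonde factor to make the square dual terms negligible.

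\section{Statements of results}

We fix an odd prime power $q$. Polynomials in $\mathbb{F}_q[x]$ are always monic, $P$ denotes an irreducible one, and $\cM_n$ is the set of those of degree $n$. We write $d(f)$ for the degree and $|f|=q^{d(f)}$, and $\Lambda$, $\mu$, $\tau_k$ for the von Mangoldt, M\"obius and divisor functions. Implied constants may depend on $q$, on the parameters $c$ and $r$ below, and on a small $\eps>0$ whose value may change from line to line.

For $X\geq1$ and a completely multiplicative $\chi$ with values in $\{0,\pm1\}$, put
\[
P_X(s,\chi)=\exp\bigg(\sum_{1\le d(f)\leq X}\frac{\Lambda(f)\chi(f)}{d(f)|f|^{s}}\bigg),\qquad P_X(\chi)=P_X(\tfrac12,\chi).
\]
The next three statements are Theorems 2.1--2.3 of \cite{BF}. The third is our main object. The first explains its meaning and is not used in its proof; see \cite{AGK} for a related formula.

\begin{theorem}\label{HEH}
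Let $X$ be a positive integer, and let $u\geq0$ be a smooth function of integral $1$ supported in $[q,q^{1+1/X}]$. Put $U(z)=\int u(x)E_1(z\log x)\,dx$, with $E_1$ the exponential integral. Then for $D\in\cH_{2g+1}$ and all $s$,
\[
L(s,\chi_D)=P_X(s,\chi_D)Z_X(s,\chi_D),\qquad Z_X(s,\chi_D)=\prod_\rho e^{-U((s-\rho)X)},
\]
where $\rho$ runs over the zeros of $L(s,\chi_D)$ with multiplicity.
\end{theorem}

We use the standard random model for $\chi_D$ (cf.\ \cite{GS}). Let the variables $\xi(P)$ be independent, equal to $0$ with probability $1/(|P|+1)$ and otherwise to $\pm1$ with equal probabilities. Extend $\xi$ completely multiplicatively. Then $\E\,\xi(N)$ equals $\prod_{P|N}(1+1/|P|)^{-1}$ if $N$ is a square, and $0$ if not. For real $r$, the arithmetic factor of \cite{AK2,BF} is
\[
\cA_r=\prod_P\Big(1-\frac1{|P|}\Big)^{r(r+1)/2}\,\E\bigg[\Big(1-\frac{\xi(P)}{|P|^{1/2}}\Big)^{-r}\bigg].
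\]
Its local factors are positive and equal to $1+O(|P|^{-2})$.

\begin{theorem}\label{thmP}
Let $0<c<2$, $1\le X\leq(2-c)\log g/\log q$ and $r\in\mathbb{R}$. Then
\[
\big\langle P_X(\chi_D)^r\big\rangle=2^{-r/2}\cA_r(e^\gamma X)^{r(r+1)/2}+O\big(X^{r(r+1)/2-1}\big).
\]
\end{theorem}

\begin{theorem}[Main theorem]\label{thmZ}
Let $0<c<2$ and $1\le X\leq(2-c)\log g/\log q$. Then
\begin{align*}
\big\langle L(\tfrac12,\chi_D)P_X(\chi_D)^{-1}\big\rangle&=\frac1{\sqrt2}\,\frac{2g}{e^\gamma X}+O(gX^{-2}),\\
\big\langle L(\tfrac12,\chi_D)^2P_X(\chi_D)^{-2}\big\rangle&=\frac1{12}\Big(\frac{2g}{e^\gamma X}\Big)^3+O(g^3X^{-4}),\\
\big\langle L(\tfrac12,\chi_D)^3P_X(\chi_D)^{-3}\big\rangle&=\frac1{720\sqrt2}\Big(\frac{2g}{e^\gamma X}\Big)^6+O(g^6X^{-7}).
\end{align*}
\end{theorem}

We prove the last two theorems together. From now on $k\in\{0,1,2,3\}$ and
\[
K=\frac{k(k+1)}2,\qquad \sigma_0=\sigma_1=1,\quad\sigma_2=\frac13,\quad\sigma_3=\frac1{45}.
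\]

\begin{theorem}[Mixed moments]\label{mixed}
Let $0<c<2$, $1\le X\leq(2-c)\log g/\log q$ and $r\in\mathbb{R}$. Then
\[
\big\langle L(\tfrac12,\chi_D)^kP_X(\chi_D)^{r-k}\big\rangle=\sigma_kg^K\,2^{(k-r)/2}\cA_r(e^\gamma X)^{r(r+1)/2-K}\big(1+O(X^{-1})\big).
\]
\end{theorem}

The case $k=0$ is Theorem \ref{thmP}. Since $\cA_0=1$, the case $r=0$ is Theorem \ref{thmZ}. Together with the case $r=k$, these give the Splitting Conjecture of \cite{BF} for $k=1,2,3$.

The arithmetic input is an estimate for twisted moments. For $z=(z_1,\dots,z_k)$ define the power series
\[
\cL(y,\chi)=\sum_f\frac{\chi(f)y^{d(f)}}{|f|^{1/2}},\qquad
\bL(z,\chi)=\prod_{i=1}^k\cL(z_i,\chi)=\sum_f\frac{\tau_z(f)\chi(f)}{|f|^{1/2}}.
\]
Thus $\cL(1,\chi_D)=L(\frac12,\chi_D)$. The function $\tau_z(f)=\sum_{f_1\cdots f_k=f}\prod_iz_i^{d(f_i)}$ is multiplicative in $f$ and homogeneous of degree $d(f)$ in $z$. Let
\[
\Delta(z)=\prod_{i<j}(z_i-z_j),\qquad\Pi(z)=\prod_{i\leq j}(1-z_iz_j),\qquad \mathcal{B}=\{0,1,\dots,g+k-1\}^k.
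\]
For a power series $S(z)$ we write $[z^\nu]S$ for the coefficient of $z^\nu$, and set
\[
\|S\|=\max_{\nu\in\mathcal{B}}\big|[z^\nu]S\big|.
\]
Averages of power series are taken coefficient by coefficient.

\begin{theorem}[Twisted moments]\label{twisted}
Uniformly in the polynomial $\ell$,
\[
\Big\|\Delta(z)\Big(\big\langle\chi_D(\ell)\bL(z,\chi_D)\big\rangle-\E\big[\xi(\ell)\bL(z,\xi)\big]\Big)\Big\|\ll q^{\eps g}\min\big\{1,|\ell|^{1/2}q^{-g/2}\big\}.
\]
\end{theorem}

This takes the place of the three auxiliary formulas in \cite[Theorems 2.4--2.6]{BF}. Their explicit lower order terms, and their sharper error terms for $k=1,2$, are not needed and are not reproved here.

\section{Background in function fields}

We use the divisor bound in the form $\tau_k(f)\ll|f|^\eps$ and $\prod_{P|f}B\ll_B|f|^\eps$ for fixed $B\geq1$. The Prime Polynomial Theorem $\sum_{f\in\cM_n}\Lambda(f)=q^n$ gives Mertens' estimates
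\begin{equation}\label{mertens}
\sum_{X/2<d(P)\leq X}\frac1{|P|}=\log2+O(X^{-1}),\qquad\prod_{d(P)\leq X}\Big(1-\frac1{|P|}\Big)^{-1}=e^\gamma X+O(1).
\end{equation}
Indeed, $\sum_{d(P)=n}1/|P|=1/n+O(q^{-n/2})$. Also, the logarithm of the product is $\sum_{n\leq X}1/n$ plus terms $1/(j|P|^j)$ with $j\geq2$ and $jd(P)>X$, whose sum is $O(q^{-X/4})$.

\subsection{Quadratic Dirichlet $L$-functions over function fields}

The facts in this subsection are classical (see \cite{R}), and they are the only other arithmetic results that we quote. Let $\chi_A(B)=(\frac AB)$ be the Jacobi symbol. Quadratic reciprocity states that
\begin{equation}\label{rec}
\chi_A(B)=(-1)^{(q-1)d(A)d(B)/2}\chi_B(A).
\end{equation}
We have $\cL(y,\chi_1)=(1-\sqrt q\,y)^{-1}$. Let $m\neq1$ be square-free. Define $\cL^*(y)=\cL(y,\chi_m)$ if $d(m)=2h+1$, and $\cL^*(y)=\cL(y,\chi_m)/(1-y/\sqrt q)$ if $d(m)=2h+2$. Then $\cL^*$ is a polynomial of degree $2h$ with
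\begin{equation}\label{fe}
\cL^*(y)=y^{2h}\cL^*(1/y),
\end{equation}
and by Weil's theorem its zeros lie on $|y|=1$.

\subsection{Preliminary lemmas}

The first two lemmas are well known, and we include their proofs.

\begin{lemma}[Lindel\"of bound]\label{lindelof}
Let $|y|\leq q^{-\eps}$. If $W$ is not a square, then the polynomial $\cL(y,\chi_W)$ is $O(|W|^\eps)$. If $W$ is a square, then the polynomial $(1-\sqrt q\,y)\cL(y,\chi_W)$ is $O(|W|^\eps)$.
\end{lemma}

\begin{proof}
Write $W=mR^2$ with $m$ square-free. Passing from $\chi_m$ to $\chi_W$ removes the Euler factors at $P|R$, which costs at most $\prod_{P|R}2\ll|W|^\eps$. This settles the case $m=1$. Otherwise $\log\cL(y,\chi_m)=\sum_{n\ge1} c_ny^n/n$, where $|c_n|\leq q^{n/2}$ by the Euler product and $|c_n|\leq d(m)$ by Weil's theorem. Hence $|c_n|\leq q^{\eps n/2}d(m)^{1-\eps}$, and $\log\cL(y,\chi_m)\ll d(m)^{1-\eps}$.
\end{proof}

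Define $\mu_j(N)$ by
\begin{equation}\label{muj}
\sum_{j\geq0}\mu_j(N)w^j=\prod_{P\nmid N}\big(1-w^{d(P)}\big)=(1-qw)\prod_{P|N}\big(1-w^{d(P)}\big)^{-1}.
\end{equation}
Comparing Euler products, we have
\begin{equation}\label{gen}
\sum_{D\ \text{square-free}}\chi_N(D)t^{d(D)}=\cL(\sqrt q\,t,\chi_N)\sum_{j\geq0}\mu_j(N)t^{2j}.
\end{equation}
By \eqref{rec}, the coefficient of $t^{2g+1}$ is $\pm|\cH_{2g+1}|\langle\chi_D(N)\rangle$. The sign depends only on the parity of $d(N)$, and is $+$ when $d(N)$ is even. The case $N=1$ gives $|\cH_{2g+1}|=q^{2g}(q-1)$ for $g\geq1$.

\begin{lemma}\label{orth}
For every $N$ we have $\langle\chi_D(N)\rangle=\E\,\xi(N)+O(q^{-g/2}|N|^\eps)$.
\end{lemma}

\begin{proof}
Apply Cauchy's formula to \eqref{gen} and move the contour to $|t|=q^{-3/4}$. There \eqref{gen} is $O(|N|^\eps)$, by Lemma \ref{lindelof} and \eqref{muj}. A pole is crossed only if $N$ is a square, when \eqref{gen} equals
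\[
\frac{1-qt^2}{1-qt}\prod_{P|N}\big(1+t^{d(P)}\big)^{-1}.
\]
The pole at $t=1/q$ then contributes $|\cH_{2g+1}|\,\E\,\xi(N)$.
\end{proof}

The next lemma is our substitute for Poisson summation.

\begin{lemma}\label{dual}
Let $N=mR^2$ with $m\neq1$ square-free. Then
\[
\langle\chi_D(N)\rangle=\sum_{j=0}^g\sum_{C|R}\frac{\mu(C)\mu_j(N)}{q^{2j}|C||m|^{1/2}}\sum_{|V|\leq Y}\eta\,\chi_{CV}(m),\qquad Y=q^{2j-2g}|C||m|,
\]
where $\eta=O(1)$ depends only on $g$, $j$ and the degrees of $m$, $C$ and $V$.
\end{lemma}

\begin{proof}
Let $a_n=\sum_{V\in\cM_n}\chi_m(V)$, so that $a_n=0$ for $n<0$. If $d(m)=2h+1$, then \eqref{fe} gives $a_n=q^{n-h}a_{2h-n}$ for all $n\in\mathbb{Z}$. If $d(m)=2h+2$, it gives the same relation for $a_n^*=\sum_{i\leq n}a_i$, and so
\[
a_n=a_n^*-a_{n-1}^*=q^{n-h-1}\big(qa^*_{2h-n}-a^*_{2h+1-n}\big).
\]
In both cases
\begin{equation}\label{an}
a_n=\frac{q^n}{|m|^{1/2}}\sum_{d(V)<d(m)-n}\eta'\chi_m(V),
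\end{equation}
where $|\eta'|\leq q$ and $\eta'$ depends only on $n$, $d(m)$ and $d(V)$. Now
\[
\cL(\sqrt q\,t,\chi_N)=\sum_{C|R}\mu(C)\chi_m(C)t^{d(C)}\sum_na_nt^n,
\]
so the coefficient of $t^{2g+1}$ in \eqref{gen} is
\[
\sum_{j=0}^g\sum_{C|R}\mu_j(N)\mu(C)\chi_m(C)\,a_{2g+1-2j-d(C)}.
\]
Insert \eqref{an}, apply \eqref{rec} to $\chi_m(CV)$, and divide by $\pm|\cH_{2g+1}|$.
\end{proof}

\section{Hybrid Euler-Hadamard product}

We prove Theorem \ref{HEH}. Let $v(t)=\int_0^{q^{t/X}}u(x)\,dx$. This function is smooth, and it equals $0$ for $t\leq X$ and $1$ for $t\geq X+1$. For $\operatorname{Re}w>0$ we have
\[
U(wX)=\int u(x)\int_{X\log_qx}^\infty q^{-wt}\,\frac{dt}t\,dx=\int_0^\infty v(t)q^{-wt}\,\frac{dt}t.
\]
The classical Poisson formula for the Schwartz function $v(t)q^{-wt}/t$ gives
\[
\sum_{n\in\mathbb{Z}}U\Big(\Big(w+\frac{2\pi in}{\log q}\Big)X\Big)=\sum_{n>X}\frac{q^{-wn}}n.
\]
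Write $L(s,\chi_D)=\prod_{j=1}^{2g}(1-q^{\rho_j-s})$, so that the zeros are the points $\rho_j+2\pi in/\log q$. For $\operatorname{Re}s>1$ we have $\log L(s,\chi_D)=-\sum_j\sum_{n\geq1}q^{n(\rho_j-s)}/n$. By the Euler product, the terms with $n\leq X$ add up to $\log P_X(s,\chi_D)$. By the last display, the others add up to $-\sum_\rho U((s-\rho)X)$. This proves the theorem for $\operatorname{Re}s>1$.

It remains to see that $Z_X(s,\chi_D)$ is entire. Since $E_1(z)+\log z$ is entire, so is $e^{-U(z)}$. If $\operatorname{Re}z$ is bounded below and $|\operatorname{Im}z|\geq1$, two integrations by parts in $x$ give
\[
U(z)=\int_0^\infty\Big(\int u(x)x^{-z-t}dx\Big)\frac{dt}{z+t}\ll_u\int_0^\infty\frac{dt}{|z+t|^3}\ll|\operatorname{Im}z|^{-2}.
\]
Hence the product over $\rho$ converges locally uniformly. \qed

\section{Moments of the partial Euler product}

In this section we work in the random model. For $r\in\mathbb{R}$ and $X\geq1$ let
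\begin{equation}\label{defA}
A(z)=\Pi(z)\,\E\big[P_X(\xi)^{r-k}\bL(z,\xi)\big]=\sum_\lambda A_\lambda z^\lambda,
\end{equation}
and write $|\lambda|=\lambda_1+\dots+\lambda_k$ and $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{model}
We have $\sum_\lambda|A_\lambda|(1+|\lambda|)^9\ll X^{O(1)}$ and
\[
A(\mathbf 1)=2^{(k-r)/2}\cA_r(e^\gamma X)^{r(r+1)/2-K}\big(1+O(X^{-1})\big).
\]
\end{lemma}

\begin{proof}
We have $1-y=\prod_P(1-y^{d(P)}/|P|)$ for $|y|<1$. By independence, $A(z)=\prod_PA_P(z)$ for small $z$, where, with $t_i=z_i^{d(P)}|P|^{-1/2}$,
\[
A_P(z)=\prod_{i\leq j}(1-t_it_j)\;\E\bigg[\exp\Big((r-k)\sum_{1\le n\leq X/d(P)}\frac{\xi(P)^n}{n|P|^{n/2}}\Big)\prod_i\big(1-\xi(P)t_i\big)^{-1}\bigg].
\]
Suppose that all $|z_i|\leq q^{1/(8X)}$, so that $|t_i|\leq|P|^{-3/8}$. The odd moments of $\xi(P)$ vanish. If $d(P)>X$, the expectation is therefore $1+\sum_{i\leq j}t_it_j+O(|P|^{-3/2})$, and
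\begin{equation}\label{large}
A_P(z)=1+O(|P|^{-3/2}).
\end{equation}
If $d(P)\leq X$, then $t_i\ll|P|^{-1/2}$ and $A_P(z)=1+O(1/|P|)$. So the product converges uniformly in this polydisc and is $\ll X^{O(1)}$. Cauchy's estimate gives $A_\lambda\ll X^{O(1)}q^{-|\lambda|/(8X)}$, and the first claim follows.

For the second claim, put $T_P=\sum_{n>X/d(P)}\xi(P)^n/(n|P|^{n/2})$. Then
\[
A_P(\mathbf 1)=\Big(1-\frac1{|P|}\Big)^K\,\E\bigg[\Big(1-\frac{\xi(P)}{|P|^{1/2}}\Big)^{-r}e^{(k-r)T_P}\bigg].
\]
If $d(P)\leq X/2$, the first index $n$ in $T_P$ satisfies $n\geq3$ and $|P|^n>q^X$, so $T_P\ll q^{-X/12}|P|^{-5/4}$. If $X/2<d(P)\leq X$, then $T_P=1/(2|P|)+O(|P|^{-3/2})$, except on an event of probability less than $1/|P|$, on which $T_P=0$. Using \eqref{large} for the remaining primes, we obtain
\[
A(\mathbf 1)=\cA_r\prod_{d(P)\leq X}\Big(1-\frac1{|P|}\Big)^{K-r(r+1)/2}\exp\bigg(\sum_{X/2<d(P)\leq X}\frac{k-r}{2|P|}+O(q^{-X/12})\bigg).
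\]
Now apply \eqref{mertens}.
\end{proof}

\section{Twisted moments}

We use two immediate properties of $\|\cdot\|$. Passing to a homogeneous component of a series does not increase it, and
\begin{equation}\label{conv}
\|ST\|\leq\|S\|\sum_{\nu\in\mathcal{B}}\big|[z^\nu]T\big|.
\end{equation}

\subsection{Bounding a single dual term}

The following lemma is where the factor $\Delta$ gives a saving.

\begin{lemma}\label{key}
Let $k\geq1$, $0\leq j\leq g$, $F|W$ and $d(W)\ll g$. Put
\[
S(z)=\sum_{b\ \text{\rm square-free}}\frac{\mu_j(Fb)\chi_W(b)\tau_z(b)}{|b|^{1/2}}.
\]
Then $\|\Delta S\|\ll q^{\eps g}$ if $W$ is not a square, and $\|\Delta S\|\ll q^{(g+j)/2+\eps g}$ if $W$ is a square.
\end{lemma}

\begin{proof}
Only $b$ coprime to $F$ contribute. By \eqref{muj}, $S(z)$ is the coefficient of $w^j$ in
\[
(1-qw)\prod_{P|F}\big(1-w^{d(P)}\big)^{-1}\prod_P\bigg(1+\frac{\chi_W(P)}{|P|^{1/2}}\sum_{i=1}^k\sum_{h\geq0}(w^hz_i)^{d(P)}\bigg).
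\]
Fix an integer $J\geq1$ and write this expression as
\[
H(z,w)\prod_{i=1}^k\prod_{h=0}^{J-1}\cL(w^hz_i,\chi_W).
\]
For $|z_i|\leq q^{-\eps}$ and $|w|\leq q^{-1/(2J)}$, the Euler factors left after removing these $L$-functions from the last product are $1+O_J(|P|^{-1-\eps})$. So $H$ is holomorphic and $O_J(|F|^\eps)$ in this polydisc.

If $W$ is not a square, take $J=\lceil1/\eps\rceil$. Lemma \ref{lindelof}, with $\eps/J$ in place of $\eps$, and Cauchy's estimate give $\|S\|\ll q^{\eps g}$. The claim follows from \eqref{conv}.

If $W$ is a square, take $J=1$ and put $y_i=1-\sqrt q\,z_i$. The same argument gives
\[
\|y_1\cdots y_k\,S\|\ll q^{j/2+\eps g}.
\]
By the Vandermonde identity,
\[
\frac{\Delta(z)}{y_1\cdots y_k}=q^{-k(k-1)/4}\det\big(y_i^{\,h-2}\big)_{1\leq i,h\leq k}.
\]
Only the first column contains negative powers. Hence each term of the determinant is a fixed polynomial times a single factor $y_i^{-1}=\sum_nq^{n/2}z_i^n$. The absolute values of its coefficients in $\mathcal{B}$ add up to $O(q^{g/2})$, and \eqref{conv} completes the proof.
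\end{proof}

\subsection{Proof of Theorem \ref{twisted}}

Since $\Delta$ is homogeneous, it is enough to bound $\|\Delta E_n\|$ for each $n\leq3g+6$, where
\[
E_n(z)=\sum_{f\in\cM_n}\frac{\tau_z(f)}{|f|^{1/2}}\Big(\langle\chi_D(f\ell)\rangle-\E\,\xi(f\ell)\Big).
\]
Lemma \ref{lindelof} and Cauchy's estimate give $\|\bL(z,\chi_D)\|\ll q^{\eps g}$. Also, $f\ell$ is a square for at most $q^{n/2}$ of the $f\in\cM_n$. Hence $\|\Delta E_n\|\ll q^{\eps g}$ for every $\ell$, and we may assume that $d(\ell)\leq g$.

For $k=0$ the theorem now follows from Lemma \ref{orth}. For $k\geq1$, the same lemma shows that the $f$ for which $f\ell$ is a square contribute $O(q^{-g/2+\eps g})$. For the other $f$ we have $\E\,\xi(f\ell)=0$.

Write $f=ab$, where $b$ is the product of the primes that divide $f$ exactly once and do not divide $\ell$. Thus $a$ runs over the polynomials of degree at most $n$ whose simple prime factors all divide $\ell$, and $b$ runs over the square-free polynomials of degree $n-d(a)$ coprime to $a\ell$. Every such $a$ has the form $a_0a_1^2a_2^3$ with $a_0|\ell$, so
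\begin{equation}\label{suma}
\sum_a\frac{\tau_k(a)}{|a|^{1/2}}\ll q^{\eps g}.
\end{equation}

Fix $a$ and write $a\ell=m_0R^2$ with $m_0$ square-free. Then $f\ell=mR^2$, where $m=m_0b$ is square-free. The norm $|m|\ll|\ell|q^{3g}$ does not depend on $b$. In particular the condition $m\neq1$, which says that $f\ell$ is not a square, is a condition on $a$ alone.

Apply Lemma \ref{dual} to $\langle\chi_D(f\ell)\rangle$. Neither $Y$ nor $\eta$ depends on $b$, so we may sum over $b$ first. For given $j$, $C$ and $V$, that sum is $\chi_{CV}(m_0)$ times the homogeneous component of degree $n-d(a)$ of the series $S$ in Lemma \ref{key}, with
\[
F=a\ell,\qquad W=CV(a\ell)^2,\qquad d(W)\ll g.
\]
There are $O(Y)$ polynomials $V$ with $|V|\leq Y$, and $W$ is a square for $O(Y^{1/2})$ of them. Recall that $Y=q^{2j-2g}|C||m|$. By Lemma \ref{key}, the contribution of $a$ to $\|\Delta E_n\|$ is at most a constant times $q^{\eps g}\tau_k(a)|a|^{-1/2}$ times
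\begin{align*}
\sum_{j=0}^g\sum_{C|R}\frac{Y+Y^{1/2}q^{(g+j)/2}}{q^{2j}|C||m|^{1/2}}
&=\sum_{j=0}^g\sum_{C|R}\bigg(\frac{|m|^{1/2}}{q^{2g}}+\frac{q^{-(g+j)/2}}{|C|^{1/2}}\bigg)\\
&\ll|\ell|^{1/2}q^{-g/2+\eps g}.
\end{align*}
Summing over $a$ with \eqref{suma} proves the theorem. \qed

\section{Moments of the partial Hadamard product}

\subsection{A formula for the central value}

Let $G=g+k$, and for a power series $S(z)$ define
\[
\Phi(S)=\sum_{\nu\in\mathcal{B}}p(G\mathbf 1-\nu)\,[z^\nu](\Delta\Pi S),\qquad p(y)=\prod_{i=1}^k\frac{y_i^{2i-1}}{(2i-1)!}.
\]
The map $\Phi$ is linear. Since $p$ has degree $k^2\leq9$, \eqref{conv} gives
\begin{equation}\label{Phibound}
\Phi(S)\ll g^9\|\Delta S\|.
\end{equation}
For $k=0$ the map $\Phi$ is the identity and the next two lemmas are trivial, so in their proofs we take $k\geq1$.

\begin{lemma}\label{central}
For $D\in\cH_{2g+1}$ we have $L(\frac12,\chi_D)^k=\Phi\big(\bL(z,\chi_D)\big)$.
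\end{lemma}

\begin{proof}
Replacing $z_i$ by $1/z_i$ multiplies $\Delta\Pi$ by $-z_i^{-2k}$, and by \eqref{fe} it multiplies $\bL(z,\chi_D)$ by $z_i^{-2g}$. So the coefficients $c_\nu$ of the polynomial $\Delta\Pi\bL$ change sign under $\nu_i\mapsto2G-\nu_i$. With $z_i=e^{-x_i}$, this means that
\[
e^{G(x_1+\dots+x_k)}\Delta(z)\Pi(z)\bL(z,\chi_D)=2^k\sum_{\nu\in\mathcal{B}}c_\nu\prod_{i=1}^k\sinh\big((G-\nu_i)x_i\big).
\]
The part of lowest degree in the Taylor series of the left side is
\[
2^kL(\tfrac12,\chi_D)^k\,x_1\cdots x_k\prod_{i<j}(x_j^2-x_i^2).
\]
The lemma follows on comparing the coefficients of $x_1x_2^3\cdots x_k^{2k-1}$.
\end{proof}

\begin{lemma}\label{weights}
For all $\lambda\in\mathbb{Z}_{\geq0}^k$ we have
\[
\Phi(z^\lambda/\Pi)=\sigma_kg^K+O\big(g^{K-1}(1+|\lambda|)^9\big).
\]
\end{lemma}

\begin{proof}
If $|\lambda|>g$, this follows from \eqref{Phibound}. Otherwise all the exponents of $z^\lambda\Delta(z)$ lie in $\mathcal{B}$, and so
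\[
\Phi(z^\lambda/\Pi)=Q(G\mathbf 1-\lambda),\qquad Q=\prod_{i<j}\big(e^{-\partial_i}-e^{-\partial_j}\big)\,p,
\]
where $e^{-\partial_i}$ is the shift $y_i\mapsto y_i-1$. The polynomial $Q$ is independent of $g$ and has degree at most $k^2-k(k-1)/2=K$. Its part of degree $K$ is $\prod_{i<j}(\partial_j-\partial_i)\,p=\det(\partial_i^{\,h-1})\,p$, whose value at $\mathbf 1$ is
\[
\frac{\det\big((2i-1)(2i-2)\cdots(2i-h+1)\big)_{1\leq i,h\leq k}}{\prod_i(2i-1)!}=\frac{\prod_{i<j}(2j-2i)}{\prod_i(2i-1)!}=\sigma_k.
\]
Here we used that the $h$-th column is a monic polynomial of degree $h-1$ in $2i$. Thus $Q(g\mathbf 1)=\sigma_kg^K+O(g^{K-1})$, and the mean value theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{mixed}}

Expanding the exponential gives
\[
P_X(\chi)^{r-k}=\sum_\ell\beta(\ell)\chi(\ell),
\]
with coefficients $\beta(\ell)$ that do not depend on $\chi$. By the Prime Polynomial Theorem and the bound $q^X\leq g^{2-c}$,
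\[
\sum_\ell|\beta(\ell)||\ell|^{c/4}\leq\exp\bigg(|r-k|\sum_{n\leq X}\frac{q^{(2+c)n/4}}n\bigg)\leq\exp\big(O(g^{1-c^2/4})\big)\ll q^{\eps g}.
\]
As $0<c/4<1/2$, the minimum in Theorem \ref{twisted} is at most $|\ell|^{c/4}q^{-cg/4}$. Hence Lemma \ref{central}, \eqref{Phibound} and Theorem \ref{twisted} give, for every $\ell$,
\[
\big\langle L(\tfrac12,\chi_D)^k\chi_D(\ell)\big\rangle=\Phi\Big(\E\big[\xi(\ell)\bL(z,\xi)\big]\Big)+O\big(|\ell|^{c/4}q^{-cg/4+\eps g}\big).
\]
We multiply by $\beta(\ell)$ and sum over $\ell$. By \eqref{defA}, Lemma \ref{weights} and the first part of Lemma \ref{model},
\begin{align*}
\big\langle L(\tfrac12,\chi_D)^kP_X(\chi_D)^{r-k}\big\rangle
&=\sum_\lambda A_\lambda\Phi(z^\lambda/\Pi)+O(q^{-cg/5})\\
&=\sigma_kg^KA(\mathbf 1)+O\big(g^{K-1}X^{O(1)}\big).
\end{align*}
Since $X\ll\log g$, the error is $O_B(g^KX^{-B})$ for every fixed $B$. Inserting the value of $A(\mathbf 1)$ from Lemma \ref{model} proves Theorem \ref{mixed}, and with it Theorems \ref{thmP} and \ref{thmZ}. \qed

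\begin{thebibliography}{99}

\bibitem{AGK} J. C. Andrade, S. M. Gonek and J. P. Keating, \emph{Truncated product representations for $L$-functions in the hyperelliptic ensemble}, arXiv:1609.05324.

\bibitem{AK} J. C. Andrade and J. P. Keating, \emph{The mean value of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, J. Number Theory \textbf{132} (2012), 2793--2816.

\bibitem{AK2} J. C. Andrade and J. P. Keating, \emph{Conjectures for the integral moments and ratios of $L$-functions over function fields}, arXiv:1407.3099.

\bibitem{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen and C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem{BF} H. M. Bui and A. Florea, \emph{Hybrid Euler-Hadamard product for quadratic Dirichlet $L$-functions in function fields}, arXiv:1609.05363.

\bibitem{BFK} H. M. Bui, A. Florea and J. P. Keating, \emph{The Ratios Conjecture and upper bounds for negative moments of $L$-functions over function fields}, arXiv:2109.10396.

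\bibitem{BG} D. Bump and A. Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006), 227--274.

\bibitem{D} A. Diaconu, \emph{On the third moment of $L(\frac12,\chi_d)$ I: the rational function field case}, arXiv:1801.00486.

\bibitem{DP} A. Diaconu and V. Pa\c{s}ol, \emph{Moduli of hyperelliptic curves and multiple Dirichlet series}, arXiv:1808.09667.

\bibitem{F23} A. Florea, \emph{The second and third moment of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, arXiv:1507.02640.

\bibitem{F4} A. Florea, \emph{The fourth moment of quadratic Dirichlet $L$-functions over function fields}, arXiv:1609.01262.

\bibitem{GHK} S. M. Gonek, C. P. Hughes and J. P. Keating, \emph{A hybrid Euler-Hadamard product for the Riemann zeta function}, Duke Math. J. \textbf{136} (2007), 507--549.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

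\bibitem{MPPR} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, \emph{Uniform twisted homological stability}, preprint (2024).

\bibitem{R} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{Sa} W. Sawin, \emph{A representation theory approach to integral moments of $L$-functions over function fields}, arXiv:1810.01303.

\bibitem{S} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. \textbf{152} (2000), 447--488.

\end{thebibliography}
\end{document}
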